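# Tilted Polymer Melts and Dipolar Critical Phenomena

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamien and Nelson placed the liquid-gas and demixing critical points of directed lines in the universality class of the uniaxial dipolar ferromagnet. Their analysis assumes a symmetry about the direction of alignment. We remove this assumption and find that the dipolar class is unstable in both problems. For one species in $2+1$ dimensions, a marginal cubic vertex leads to a new class. The compressibility diverges as $|r|^{-1}|\ln r|^{2/7}$, the specific heat diverges as $|\ln r|^{2/7}$, and one tilt modulus vanishes. For centrosymmetric systems we prove that every one-loop trajectory with a nonzero cubic and a positive quartic coupling has this behavior. We also obtain the exponents in $(2-\epsilon)+1$ dimensions to order $\epsilon^2$. Two species with different tilts instead demix with classical exponents and no logarithms. The one-species results also apply to uniaxial dipolar magnets in a transverse field.

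## 1. Introduction and Summary

A liquid of directed lines without free ends is described by an areal density $\rho$ and a tangent field $\mathbf t$, which together form a divergence-free vector $(\mathbf t,\rho)$. Kamien and Nelson [1] showed that this constraint turns the critical point of such a liquid into that of a uniaxial dipolar ferromagnet, and they reached the same conclusion for binary mixtures. The logarithmic singularities of the dipolar class were found by Larkin and Khmel'nitskii and by Aharony [2]. The theory was later carried to two loops [3], and it has a universal amplitude relation [4].

The free energy of [1] is symmetric about the direction of the lines. Flux lines in an oblique field lack this symmetry, as do polymers aligned by two competing fields. In this paper we determine the critical behavior without it.

Let $\phi$ and $\mathbf t$ denote deviations from the critical values of the density and the tangent field, and set $k_BT=1$. We show in Section 2 that the general centrosymmetric Landau theory reduces to

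$$
F=\int dz\,d^2x\left[\tfrac12\,\mathbf t\cdot h\,\mathbf t+\tfrac12\phi^2\,\mathbf g\cdot h\,\mathbf t+\tfrac12\nabla\phi\cdot e\,\nabla\phi+\frac r2\phi^2+\frac c{4!}\phi^4\right],\tag{1.1}
$$

with the constraint

$$
\partial_z\phi+\nabla\cdot\mathbf t=0 .\tag{1.2}
$$

Here $\nabla$ acts in the $xy$ plane, and $h$ and $e$ are positive symmetric matrices. The theory of [1] has $\mathbf g=0$.

Any nonzero $\mathbf g$ changes the critical behavior. Take $x$ along $\mathbf g$ and let $r$ measure the distance from the critical point. Writing $|\ln r|$ for $\big|\ln|r|\big|$, we find the following singularities.

| Quantity | $\mathbf g=0$ [1,2,4] | $\mathbf g\ne0$ |
|---|---|---|
| Compressibility $\chi$ | $\lvert r\rvert^{-1}\lvert\ln r\rvert^{1/3}$ | $\lvert r\rvert^{-1}\lvert\ln r\rvert^{2/7}$ |
| Specific heat $C$ | $\lvert\ln r\rvert^{1/3}$ | $\lvert\ln r\rvert^{2/7}$ |
| Density jump | $\lvert r\rvert^{1/2}\lvert\ln r\rvert^{1/3}$ | $\lvert r\rvert^{1/2}\lvert\ln r\rvert^{2/7}$ |
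| Critical isotherm $\mu(\phi)$ | $\phi^3\lvert\ln\phi\rvert^{-1}$ | $\phi^3\lvert\ln\phi\rvert^{-6/7}$ |
| Tilt modulus along $x$ | finite | $\lvert\ln r\rvert^{-2/7}$ |
| $\xi_x/\xi_y$ | finite | $\lvert\ln r\rvert^{1/7}$ |
| $\xi_x\xi_y\xi_z\,Cr^2/\lvert\ln r\rvert$ as $r\to0^+$ | $3/(32\pi)$ | $7/(64\pi)$ |

These results have the same status as those of [1,2]. They follow from the perturbative renormalization group at the upper critical dimension, where the couplings flow to zero and the one-loop exponents are exact. We neglect free ends and quenched disorder throughout.

### 1.1. Tilted Lines and Transverse Fields

The vector $\mathbf g$ has a thermodynamic meaning. If a tilting field $\mathbf H$ couples to $\mathbf t$, then $\mathbf g=\partial r/\partial\mathbf H$ (see Section 3). It is therefore nonzero whenever the critical temperature varies linearly with the tilting field.

Consider a symmetric liquid with free energy density $f_0(\rho)+t^2/2\sigma(\rho)$. In a weak field $\mathbf H$, minimizing over $\mathbf t$ gives $f_0-\sigma H^2/2$, so that

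$$
\mathbf g\simeq-\sigma''(\rho)\,\mathbf H .\tag{1.3}
$$

This vanishes for world lines of Galilean-invariant bosons, where $\sigma\propto\rho$. No such invariance holds when the interaction between lines depends on their orientation.

A uniaxial dipolar ferromagnet provides a second realization, with the magnetic induction as the divergence-free field. A transverse field $H_x$ preserves the Ising symmetry, which is now time reversal combined with a twofold rotation about the easy axis. It nevertheless produces $g\propto dT_c/dH_x$. For an ideal rigid crystal such as LiHoF$_4$, the last column of the table thus describes the finite-temperature phase boundary wherever this slope is nonzero.

### 1.2. Driven Diffusion and Smectics

Two relatives of (1.1) have been studied before. For special values of the couplings it is the dynamical functional of a driven diffusive system, with $z$ as time. In two dimensions that system has a diffusivity growing as the $2/3$ power of a logarithm, and its fluctuation-dissipation relation is locally stable [5]. It will appear below as an unstable multicritical point.

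In $1+1$ dimensions, (1.2) is solved by a height field. Our two vertices then become those studied by Kozii, Ruhman, Fu and Radzihovsky [6], who used an $\epsilon$ expansion to find a new critical point of a two-dimensional smectic in a field. Theirs is the closest precedent for the competition analyzed here. In $2+1$ dimensions, however, a scalar height field describes layers, and the theory of lines is different. It has a vector coupling $\mathbf g$ and two tensors $h$ and $e$ whose relative shape flows.

### 1.3. Directed Polymer Blends

In a mixture, the critical mode has one three-vector for each species. Symmetry about the alignment axis makes these vectors parallel. In general they span a plane, and only wavevectors normal to that plane become soft. Demixing is then classical, with no logarithms. The equivalence of liquid-gas and mixing exponents found in [1] is therefore special to the symmetric case.

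### 1.4. Outline

Section 2 constructs the Landau theory. Section 3 gives an exact identity which rules out the dipolar class when $\mathbf g\neq0$. Section 4 derives and solves the recursion relations, and Section 5 treats mixtures. The appendices contain an angular integral, the extension to systems without inversion symmetry, and the two-loop graphs.

## 2. Landau Theory without Axial Symmetry

At a generic critical point, the Hessian of the bulk free energy with respect to $(\mathbf t,\rho)$ has one null vector. We choose the $z$ axis along it. This axis need not be the mean direction of the lines.

At the Gaussian fixed point, $\nabla$ and $\phi$ have scaling dimension 1, while $\partial_z$ and $\mathbf t$ have dimension 2. An operator is marginal if its dimension is 4. Apart from total derivatives, the relevant and marginal operators are

$$
\phi,\quad\phi^2,\quad\phi^3,\quad\phi^4,\quad t_i,\quad t_i\phi,\quad t_i\phi^2,\quad t_it_j,\quad\partial_i\phi\,\partial_j\phi,\quad t_i\partial_j\phi .\tag{2.1}
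$$

The last is forbidden by inversion symmetry, under which $(\mathbf t,\rho)$ transforms like a magnetic field. We defer it to Appendix B. The operator $t_i\phi^2$ is forbidden by any nontrivial rotation symmetry about $z$, or by the reflection $z\to-z$. Inversion allows it.

Impose (1.2) by adding $i\theta(\partial_z\phi+\nabla\cdot\mathbf t)$ to the free energy density, and perform the Gaussian integral over $\mathbf t$. A shift of $\phi$ removes the $\phi^3$ term. A term $i\phi\,\mathbf n\cdot\nabla\theta$, with $\mathbf n$ constant, can be absorbed into $i\theta\partial_z\phi$ by shearing the coordinates. On the critical isochore we are left with

$$
S=\int dz\,d^2x\left[i\theta\partial_z\phi+\tfrac12\nabla\theta\cdot\sigma\nabla\theta+\tfrac12\nabla\phi\cdot e\nabla\phi+\frac r2\phi^2+\frac i2\phi^2\,\mathbf g\cdot\nabla\theta+\frac u{4!}\phi^4\right].\tag{2.2}
$$

This is also the action obtained from (1.1), with

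$$
\sigma=h^{-1},\qquad u=c-3\,\mathbf g\cdot h\,\mathbf g .\tag{2.3}
$$

Stability of the mean field critical point requires $u>0$, which we assume. The action is invariant under $(\phi,\theta,\mathbf x)\to-(\phi,\theta,\mathbf x)$, so it does not regenerate the terms we removed.

## 3. Correlations and Tilt Response

Write $\sigma(\mathbf q)=\mathbf q\cdot\sigma\mathbf q$ and $e(\mathbf q)=\mathbf q\cdot e\,\mathbf q$. The Gaussian structure function is

$$
S(\mathbf q,q_z)=\left[r+e(\mathbf q)+\frac{q_z^2}{\sigma(\mathbf q)}\right]^{-1}.\tag{3.1}
$$

It has the dipolar form and does not involve $\mathbf g$.

Now add $-\mathbf H\cdot\mathbf t$ to (1.1), with $\mathbf H$ uniform. In (2.2) this replaces $i\nabla\theta$ by $i\nabla\theta+\mathbf H$. The free energy per unit volume therefore obeys the exact identity

$$
f(r,\mathbf H)=f(r+\mathbf g\cdot\mathbf H,\,0)-\tfrac12\mathbf H\cdot\sigma\mathbf H .\tag{3.2}
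$$

With $C=-\partial^2f/\partial r^2$, two derivatives give

$$
\frac{\partial\langle t_i\rangle}{\partial H_j}=\sigma_{ij}+g_ig_j\,C .\tag{3.3}
$$

In the dipolar class, $C$ diverges and the tilt response stays finite. Equation (3.3) shows that these properties are incompatible when $\mathbf g\ne0$. The role of the specific heat recalls the theory of constrained and compressible magnets [7].

Two further facts hold to all orders. First, a uniform $i\nabla\theta$ enters loop graphs only through $r+i\mathbf g\cdot\nabla\theta$, so $\mathbf g$ and $r$ are renormalized by the same factor. Second, every external $\theta$ leg carries a factor $\mathbf g\cdot\mathbf q$. Hence $i\theta\partial_z\phi$ is not renormalized, and corrections to $\sigma_{ij}$ are proportional to $g_ig_j$.

## 4. Renormalization Group for Tilted Lines

### 4.1. Momentum Shell Integration

We integrate over all $q_z$ and over a shell of transverse momenta of logarithmic width $d\ell$, without rescaling lengths or fields. The only marginal term containing $\partial_z$ is unrenormalized, so it suffices to take slow fields $\bar\phi,\bar\theta$ independent of $z$. Their effective action is then a ground state energy of the transfer Hamiltonian, in which $\theta=i\delta/\delta\phi$.

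At $r=0$ the fast modes are oscillators with frequencies $\omega$ and ground state $\Psi$, where

$$
\omega=\sqrt{\sigma(\mathbf k)e(\mathbf k)},\qquad \Psi=\exp\Big[-\int_{\mathbf k}\frac{|\phi_{\mathbf k}|^2}{2s}\Big],\qquad s=\sqrt{\frac{\sigma(\mathbf k)}{e(\mathbf k)}},\tag{4.1}
$$

and $\int_{\mathbf k}=\int d^2k/(2\pi)^2$. The slow fields perturb them by

$$
V=\int d^2x\left[\tfrac12M\phi^2+i\bar\phi\,\phi\,\mathbf g\cdot\nabla\theta\right],\qquad M=r+i\mathbf g\cdot\nabla\bar\theta+\tfrac12u\bar\phi^2 .\tag{4.2}
$$

First order in $V$ shifts the critical temperature, and we absorb this shift into $r$.

At second order, $V$ creates and then destroys a pair of quanta $\mathbf k,\mathbf k'$. The operator $i\theta$ acts as $\phi/s$ on the ground state to its right, and as $-\phi/s$ on the ground state to its left. Symmetrizing the second term of $V$ over the pair produces the factor

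$$
\frac{\mathbf g\cdot\mathbf k}{s(\mathbf k)}+\frac{\mathbf g\cdot\mathbf k'}{s(\mathbf k')}\simeq(\mathbf k+\mathbf k')\cdot\mathbf W,\qquad \mathbf W=\nabla_{\mathbf k}\frac{\mathbf g\cdot\mathbf k}{s(\mathbf k)} .\tag{4.3}
$$

Thus $V$ acts like a mass term, with coefficient $M-\mathbf W\cdot\nabla\bar\phi$ to the right and $M+\mathbf W\cdot\nabla\bar\phi$ to the left. Each quantum has variance $s/2$, and the energy denominator is $2\omega$. The change in the action density is

$$
\delta\mathcal L=-\frac1{16}\int_{\rm shell}\frac{s^2}{\omega}\left[M^2-(\mathbf W\cdot\nabla\bar\phi)^2\right].\tag{4.4}
$$

Higher orders in $V$ contain both of these dimension-two coefficients and at least one more slow field, so they are irrelevant.

Define $I\,d\ell=\frac18\int_{\rm shell}s^2/\omega$. Comparing (4.4) with (2.2) gives

$$
\frac{dr}{d\ell}=-Iur,\qquad\frac{d\mathbf g}{d\ell}=-Iu\,\mathbf g,\qquad\frac{du}{d\ell}=-3Iu^2,\qquad\frac{d\sigma_{ij}}{d\ell}=Ig_ig_j,\tag{4.5}
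$$

$$
de_{ij}=\frac18\int_{\rm shell}\frac{s^2}{\omega}W_iW_j .\tag{4.6}
$$

The integrands are homogeneous of degree $-2$, so these equations do not depend on the shape of the shell.

### 4.2. Solution of the Recursion Relations

The dimensionless couplings are

$$
U=Iu,\qquad G=I\,\mathbf g\cdot\sigma^{-1}\mathbf g .\tag{4.7}
$$

Let $Y=\exp\int_0^\ell U\,d\ell'$, and mark initial values by a subscript 0. However $e$ evolves, (4.5) is solved by

$$
r=\frac{r_0}Y,\qquad\mathbf g=\frac{\mathbf g_0}Y,\qquad u=\frac{u_0}{Y^3},\qquad\sigma_{ij}=\sigma_{0,ij}+\frac{g_{0i}g_{0j}}{u_0}(Y-1).\tag{4.8}
$$

It follows that

$$
\tau\equiv\ln\frac{\det\sigma}{\det\sigma_0}=\ln[1+\lambda(Y-1)],\qquad\lambda=\frac{\mathbf g_0\cdot\sigma_0^{-1}\mathbf g_0}{u_0}.\tag{4.9}
$$

To find $Y(\ell)$ we must control $e$. We now show that for $\lambda>0$ it becomes proportional to $\sigma$, from any initial condition.

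At a given $\ell$, choose coordinates in which $\sigma=1$ and $e={\rm diag}(e_1,e_2)$, with $a=e_1/e_2\ge1$. Let $\hat{\mathbf g}$ be the unit vector along $\mathbf g$ in these coordinates, and let $\langle\cdot\rangle$ denote the average over the circle $|\mathbf k|=1$. On that circle, $\omega^2=e_1k_1^2+e_2k_2^2$ and $s=1/\omega$.

The $e_j$ are the eigenvalues of $\sigma^{-1}e$, so $d\ln e_j=de_{jj}/e_j-d\sigma_{jj}$. Equations (4.5) and (4.6) then give

$$
\frac{d\ln e_j}{d\tau}=\frac{\langle w_j^2/\omega\rangle}{e_j\langle\omega^{-3}\rangle}-\hat g_j^2,\qquad w_j=\hat g_j+(\hat{\mathbf g}\cdot\mathbf k)\,k_j\left(\frac{e_j}{\omega^2}-1\right).\tag{4.10}
$$

The right side depends smoothly on $a$ and $\hat{\mathbf g}$ alone, and it vanishes at $a=1$. Appendix A reduces the difference of the two equations to

$$
\frac{d\ln a}{d\tau}=-4(a-1)\,\frac{\left\langle k_1^2k_2^2\,(\hat g_1^2k_2^2+\hat g_2^2k_1^2)\,\Omega^{-5/2}\right\rangle}{\langle\Omega^{-3/2}\rangle},\qquad\Omega=ak_1^2+k_2^2 .\tag{4.11}
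$$

The ratio of averages is positive, so $a$ stays in $[1,a_0]$. On this interval the ratio has a positive lower bound, uniformly in $\hat{\mathbf g}$. Hence $a-1$ decays exponentially in $\tau$. Since $\langle k_1^2k_2^4\rangle=1/16$, the asymptotic decay is

$$
a-1\propto \exp(-\tau/4).\tag{4.12}
$$

The right side of (4.10) is $O(a-1)$ and is therefore integrable in $\tau$. Both $e_j$ remain bounded away from zero and infinity.

In the original coordinates, $I=\langle\omega^{-3}\rangle/(16\pi\sqrt{\det\sigma})$. The definition of $Y$ thus becomes

$$
Y^2\sqrt{1+\lambda(Y-1)}\;\frac{dY}{d\ell}=\frac{u_0\langle\omega^{-3}\rangle}{16\pi\sqrt{\det\sigma_0}} .\tag{4.13}
$$

The right side lies between two positive constants, so $Y$ and $\tau$ tend to infinity with $\ell$. Consequently $e_1$ and $e_2$ approach a common positive limit, and the right side tends to a constant. Integration gives our main result,

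$$
Y\propto\ell^{2/7},\qquad U\simeq G\simeq\frac2{7\ell},\tag{4.14}
$$

where we used $G/U=\lambda Y/[1+\lambda(Y-1)]$.

Two known limits check the calculation. For $\lambda=0$, (4.13) gives the dipolar law $Y\propto\ell^{1/3}$. For $u=r=0$ and $e\propto\sigma$, the shift $\theta\to\theta+i\phi/s$ turns (2.2) into the functional of the noisy Burgers equation. Then (4.5) gives $d\sigma_{xx}/d\ell\propto\sigma_{xx}^{-1/2}$, which reproduces the $\ell^{2/3}$ law of [5].

Higher loops do not alter (4.14). They add terms of order $(U+G)^2=O(\ell^{-2})$ to the logarithmic derivatives of the couplings, with coefficients that are smooth in the bounded shape variables. These terms are integrable in $\ell$, and both $a=1$ and $G/U=1$ are attractive. They therefore affect only amplitudes and subleading terms.

### 4.3. Critical Behavior

We stop the flow when the shell reaches the inverse correlation length, at $\ell^*\simeq\frac12|\ln r_0|$. The remaining modes are weakly coupled and can be treated in mean field theory.

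The field-independent part of (4.4) contributes $-\frac12\int Ir^2d\ell=-r_0^2(Y-1)/2u_0$ to the free energy. Restoring a chemical potential $\mu$, we have

$$
f=-\frac{r_0^2(Y-1)}{2u_0}+\frac{r_0}{2Y}\phi^2+\frac{u_0}{24Y^3}\phi^4-\mu\phi,\qquad Y=Y(\ell^*).\tag{4.15}
$$

For large $Y$ the consequences are as follows.

- Above the transition, $\chi=Y/r_0$ and $C=Y/u_0$.
- Below it, $\phi^2=6|r_0|Y^2/u_0$, $\chi=Y/2|r_0|$ and $C=4Y/u_0$.
- At $r_0=0$ the flow stops at $\ell^*\simeq|\ln\phi|$, and $\mu=u_0\phi^3/6Y^3$.

Together with (4.14), these give the first four rows of the table.

Choose $x$ along $\mathbf g$, and shear the plane so that $\sigma$ is diagonal. Then $\sigma_x\propto Y$ while $\sigma_y$ is constant, so the tilt modulus $1/\sigma_x$ vanishes as $|\ln r_0|^{-2/7}$. Substituting the running couplings in (3.1), with $e\propto\sigma$, gives for $r_0>0$

$$
S=\frac{\chi}{1+Q^2+\xi_z^2q_z^2/Q^2},\qquad Q^2=\xi_x^2q_x^2+\xi_y^2q_y^2,\tag{4.16}
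$$

where $\xi_{x,y}^2=e_{x,y}\chi$ and $\xi_z=\chi/s$. Hence

$$
\xi_x\propto\frac{|\ln r_0|^{2/7}}{r_0^{1/2}},\qquad\xi_y\propto\frac{|\ln r_0|^{1/7}}{r_0^{1/2}},\qquad\xi_z\propto\frac{|\ln r_0|^{2/7}}{r_0}.\tag{4.17}
$$

When $e\propto\sigma$ we have $U=us/(16\pi\sqrt{\det e})$. All nonuniversal constants then cancel from the combination introduced in [4]:

$$
\xi_x\xi_y\xi_z\,Cr_0^2=\frac1{16\pi U(\ell^*)}\simeq\frac7{64\pi}|\ln r_0| .\tag{4.18}
$$

The dipolar value $U=1/3\ell$ gives the coefficient $3/(32\pi)$ instead.

The direction-dependent compressibility of [1] changes qualitatively. In the symmetric theory, the long-wavelength limit of $S$ in any direction with $q_z\neq0$ stays finite at the critical point. Here it approaches $\sigma(\mathbf q)/q_z^2$, which diverges as $|\ln r_0|^{2/7}$ unless $q_x=0$.

The asymptotic regime sets in slowly. It requires $\lambda Y\gg1$, and by (4.12) the corrections decay only as $|\ln r_0|^{-1/14}$. The parametric relations (4.8) are more accessible, since they hold to leading logarithmic accuracy throughout the crossover. They predict, for example, that the tilt response is a linear function of $r_0\chi$.

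### 4.4. Exponents to Order $\epsilon^2$

We continue to $d=2-\epsilon$ transverse dimensions by keeping one direction $x$ along $\mathbf g$ and $d-1$ equivalent directions $y$. In this subsection we define

$$
U=\frac{u\,\sigma_y\exp(\epsilon\ell)}{16\pi\,e_y^{3/2}\sigma_x^{1/2}},\qquad G=\frac{Ug^2}{u\sigma_x},\qquad\delta=\frac{e_x\sigma_y}{e_y\sigma_x}-1 .\tag{4.19}
$$

These agree with (4.7) when $\epsilon=\delta=0$. Let $\gamma_u$, $\gamma_r$, $\eta$ and $\eta_\sigma$ be the logarithmic derivatives with respect to $\ell$ of $u$, $r$, $e_y$ and $\sigma_x$.

At one loop and $\delta=0$,

$$
\frac{dU}{d\ell}=U\left(\epsilon-3U-\tfrac12G\right),\qquad\frac{dG}{d\ell}=G\left(\epsilon-2U-\tfrac32G\right),\tag{4.20}
$$

while $d\delta/d\ell=-G\delta/4$ for small $\delta$. The dipolar point $(\epsilon/3,0)$ and the driven diffusive point $(0,2\epsilon/3)$ are both unstable. The point $U=G=2\epsilon/7$ is stable, with eigenvalues $-\epsilon$, $-2\epsilon/7$ and $-\epsilon/14$. It therefore persists at higher orders, with $\delta=O(\epsilon)$.

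By Section 3, $\sigma_y$ is constant and $g$ flows like $r$. Stationarity of $G/U$ and of $U$ thus implies, to all orders,

$$
\eta_\sigma=2\gamma_r-\gamma_u,\qquad\epsilon+\tfrac32\gamma_u-\gamma_r-\tfrac32\eta=0 .\tag{4.21}
$$

The correlation length exponents follow from (4.16):

$$
\frac1{\nu_y}=2-\eta+\gamma_r=2-\frac\epsilon2-\frac\eta4+\frac{3\eta_\sigma}4,\qquad\frac{\nu_x}{\nu_y}=1+\frac{\eta_\sigma}2,\qquad\frac{\nu_z}{\nu_y}=2-\frac\eta2 .\tag{4.22}
$$

Two observations allow us to reach order $\epsilon^2$ without evaluating any two-loop graph containing $g$.

First, consider the effective potential for uniform $\bar\phi$ and $\nabla\bar\theta$. The second term of (4.2) now shifts each frequency by $g\bar\phi k_x$, and a change of loop variables removes it. The propagators then depend on the background only through $M$. The cubic vertices are $u\bar\phi$ and $g$. The two-loop vacuum graph with one of each is odd under $k_x\to-k_x$ and vanishes. The graph with two $g$ vertices depends only on $M$, so its overall divergence is proportional to $M^2$. It therefore multiplies the one-loop terms of $\gamma_u$ and $\gamma_r$ by a common factor. A nonzero $\delta$ does the same.

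Second, consider $\eta$. Its one-loop value is $O(G\delta^2)=O(\epsilon^3)$, because $W_y=O(\delta)$. In the two-loop terms we may set $\delta=0$, so that $s$ is constant and $\Psi$ describes white noise. Take a background $\bar\phi(\mathbf y)$. The entire cubic term, acting on $\Psi$ from either side, is proportional to

$$
\int d^dx\,(\phi+\bar\phi)^2\,\partial_x\phi=0 .\tag{4.23}
$$

Thus at $u=r=0$ the state $\Psi$ and its energy are independent of $g$ and $\bar\phi$, and all tadpoles vanish. The term of first order in $u$ is the white-noise average of $u(\phi+\bar\phi)^4/4!$, which contains no gradient of $\bar\phi$. Hence $\eta$ has no $G^2$ or $UG$ term.

The remaining graphs are those of the dipolar theory, evaluated in Appendix C. Absorb the common factor into a coupling $X=U[1+O(G,\delta)]$. Up to errors of order $\epsilon^3$,

$$
\gamma_u=-3X+12\kappa X^2,\qquad\gamma_r=-X+2\kappa X^2,\qquad\eta=\tfrac4{27}X^2,\qquad\kappa=\tfrac13+\tfrac12\ln\tfrac43 .\tag{4.24}
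$$

Equations (4.21) become $\epsilon=\frac72X-(16\kappa-\frac29)X^2$ and $\eta_\sigma=X-8\kappa X^2$. Eliminating $X$ gives

$$
\begin{aligned}
\eta&=\frac{16}{1323}\epsilon^2+O(\epsilon^3),\\
\eta_\sigma&=\frac27\epsilon-\frac{16}{3087}\left(19+27\ln\frac43\right)\epsilon^2+O(\epsilon^3),\\
\frac1{\nu_y}&=2-\frac27\epsilon-\frac4{9261}\left(178+243\ln\frac43\right)\epsilon^2+O(\epsilon^3).
\end{aligned}\tag{4.25}
$$

## 5. Mixing Exponents for Tilted Blends

A blend has two divergence-free fields $\vec B^\alpha=(\mathbf t_\alpha,\rho_\alpha)$, $\alpha=1,2$. At a generic consolute point, the $6\times6$ Hessian has a single null vector $(\vec n^1,\vec n^2)$. In the symmetric mixtures of [1], both $\vec n^\alpha$ lie along $z$. Without that symmetry, making them parallel requires additional tuning.

For example, take line tensions $m_\alpha$, tilting fields $\mathbf H_\alpha$, and

$$
f=\sum_\alpha\left[\frac{m_\alpha t_\alpha^2}{2\rho_\alpha}-\mathbf H_\alpha\cdot\mathbf t_\alpha\right]+f_0(\rho_1,\rho_2).\tag{5.1}
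$$

The mean slopes are $\mathbf v_\alpha=\mathbf H_\alpha/m_\alpha$. The quadratic variation of the sum is $\sum_\alpha m_\alpha(\delta\mathbf t_\alpha-\mathbf v_\alpha\delta\rho_\alpha)^2/2\rho_\alpha$. If $(p_1,p_2)$ is the null vector of the Hessian of $f_0$, then $\vec n^\alpha=p_\alpha(\mathbf v_\alpha,1)$. These vectors are independent whenever both species take part in the critical mode and their slopes differ.

Suppose then that $\vec n^1$ and $\vec n^2$ span the $xz$ plane. Write $\delta\vec B^\alpha=\vec n^\alpha\phi+\vec b^\alpha$, with $b$ orthogonal to the null vector. Impose the two constraints with multipliers $\theta_\alpha$, and integrate out $b$ and $\theta_\alpha$. The result is

$$
S^{-1}(\vec q)=r+e(\vec q)+\sum_{\alpha\beta}(\vec q\cdot\vec n^\alpha)\,[\Sigma(\vec q)^{-1}]_{\alpha\beta}\,(\vec q\cdot\vec n^\beta),\qquad\Sigma_{\alpha\beta}=q_i\sigma^{\alpha\beta}_{ij}q_j,\tag{5.2}
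$$

where $\sigma^{\alpha\beta}_{ij}$ is the pseudoinverse of the Hessian.

The kernel of this pseudoinverse is spanned by the rank-two matrix $n^\alpha_i$, so it contains no nonzero matrix of the form $\theta_\alpha q_i$. Thus $\Sigma/q^2$ is positive definite, uniformly in the direction of $\vec q$. The last term of (5.2) is then bounded above and below by positive multiples of $(q_x^2+q_z^2)/q^2$. The soft modes lie near the $y$ axis, with $q_x\sim q_z\sim q_y^2$.

Under this scaling, marginal operators have dimension 5, while $\phi$ has dimension $3/2$ and $b$ has dimension $5/2$. The only relevant interaction is $\phi^3$, which is tuned to zero at the consolute point. The next interactions are $b\phi^2$ and $\phi^4$, of dimensions $11/2$ and $6$. Both are irrelevant. Correspondingly, the bubble responsible for the logarithms now converges in the infrared. With $p^2=q_x^2+q_z^2$ and constants suppressed,

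$$
\int dq_y\,d^2p\,\left(r+q_y^2+\frac{p^2}{q_y^2}\right)^{-2}=\pi\int\frac{q_y^2\,dq_y}{r+q_y^2}\simeq{\rm const}-\pi^2\sqrt r .\tag{5.3}
$$

We conclude that $\chi\propto|r|^{-1}$, that the composition difference grows as $|r|^{1/2}$, and that the specific heat has a finite jump. Fluctuation corrections are of relative order $|r|^{1/2}$. The same power counting governs elastic transitions with a one-dimensional soft sector [8].

## Appendix A. Flow of the Anisotropy

In (4.10), the terms proportional to $\hat g_1\hat g_2$ are odd in $k_2$ and average to zero. It therefore suffices to prove (4.11) for $\hat{\mathbf g}=(1,0)$. The case $\hat{\mathbf g}=(0,1)$ follows by exchanging the axes, since the calculation below holds for all $a>0$.

By homogeneity we set $e_2=1$. Define

$$
\Delta=a-1,\qquad R=\frac{(\Omega-1)(a-\Omega)}\Omega=1+a-\Omega-\frac a\Omega,\qquad[f]=\langle f\,\Omega^{-1/2}\rangle .
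$$

Then $w_1=1+R/\Delta$ and $w_2^2=(\Omega-1)^2R/(\Delta^2\Omega)$. Equation (4.10) gives $d\ln a/d\tau=N/\langle\Omega^{-3/2}\rangle$, where $N=[w_1^2/a-w_2^2-1/\Omega]$. Explicitly,

$$
aN=\left[1-\frac a\Omega+\frac R{\Delta^2}\left(5a-1-(1+a)\Omega-\frac{2a}\Omega\right)\right].\tag{A.1}
$$

The angular derivative of $k_1k_2\Omega^j$ averages to zero, which gives

$$
(j+1)\langle\Omega^{j+1}\rangle-(j+\tfrac12)(1+a)\langle\Omega^j\rangle+ja\langle\Omega^{j-1}\rangle=0 .\tag{A.2}
$$

Let $K=[1]$ and $E=[\Omega]$. The cases $j=-\frac12,\frac12,-\frac32$ yield

$$
a[\Omega^{-1}]=E,\qquad[\Omega^2]=a^2[\Omega^{-2}]=\tfrac13\{2(1+a)E-aK\}.\tag{A.3}
$$

It follows that $[R]=(1+a)K-2E$ and $[R\Omega]=a[R/\Omega]=\frac13\{(1+a)E-2aK\}$. Substitution in (A.1) gives

$$
N=\frac4{3\Delta^2}\{(5a+3)K-(a+7)E\}.\tag{A.4}
$$

On the other hand, $\Delta k_1^2=\Omega-1$ and $\Delta k_2^2=a-\Omega$, so (A.3) also gives

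$$
\Delta^3\langle k_1^2k_2^4\,\Omega^{-5/2}\rangle=\left[\frac{(\Omega-1)(a-\Omega)^2}{\Omega^2}\right]=\tfrac13\{(a+7)E-(5a+3)K\}.\tag{A.5}
$$

Hence $N=-4\Delta\langle k_1^2k_2^4\,\Omega^{-5/2}\rangle$, which proves (4.11).

## Appendix B. Systems without Inversion Symmetry

The last operator in (2.1) redefines $e$ and adds $i\nabla\theta\cdot D\nabla\phi$ to (2.2). Only the symmetric part of $D$ contributes. The right and left ground states are now different Gaussians of the form (4.1), with

$$
\frac1{s_\pm}=\frac{\omega\pm D(\mathbf k)}{\sigma(\mathbf k)},\qquad\omega^2=\sigma(\mathbf k)e(\mathbf k)+D(\mathbf k)^2 .\tag{B.1}
$$

The variance is still $s/2$, with $s=\sigma(\mathbf k)/\omega$. Setting $\mathbf W_\pm=\nabla_{\mathbf k}(\mathbf g\cdot\mathbf k/s_\pm)$, the argument of Section 4.1 gives

$$
\delta\mathcal L=-\frac1{16}\int_{\rm shell}\frac{s^2}\omega\,(M-\mathbf W_+\cdot\nabla\bar\phi)(M+\mathbf W_-\cdot\nabla\bar\phi).\tag{B.2}
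$$

A shift of $\theta$ by a constant multiple of $i\phi$ changes $D$ by a multiple of $\sigma$. It changes the cubic term only by a total derivative. Near the fixed point we may therefore take $\sigma=e=1$ and $D$ traceless.

To first order in $D$, the flows (4.5) and (4.6) are unchanged. The cross term of (B.2) involves

$$
\left\langle\nabla_{\mathbf k}\frac{(\hat{\mathbf g}\cdot\mathbf k)D(\mathbf k)}{k^2}\right\rangle=\tfrac12D\hat{\mathbf g}.\tag{B.3}
$$

With $P_{ij}=\hat g_i\hat g_j$, it contributes $\frac14(PD+DP)$ to $dD/d\tau$. Rescaling the coordinates to restore $\sigma=1$ contributes $-\frac12(PD+DP)$. In two dimensions the traceless part of $PD+DP$ is $D$, so

$$
\frac{dD}{d\tau}=-\frac D4 .\tag{B.4}
$$

The behavior (4.14) is thus locally stable against every marginal operator in (2.1). We have proved convergence from arbitrary initial anisotropy only for $D=0$.

## Appendix C. Two-Loop Graphs

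The graphs with $g=0$ were first computed in [3]. We rederive them in our normalization, with $\sigma=e=1$.

The critical propagator is $\frac12\exp(-k^2|z|)$. Its square in real space has the transform $N_d|z|^{-d/2}\exp(-k^2|z|/2)$, where $N_d=\frac14(8\pi)^{-d/2}$. The four-point vertex and the $\phi^2$ insertion have the usual expansions

$$
\Gamma_4=u-\tfrac32u^2J_1+u^3\left(\tfrac34J_1^2+3J_2\right),\qquad\Gamma_r=1-\tfrac12uJ_1+u^2\left(\tfrac14J_1^2+\tfrac12J_2\right).\tag{C.1}
$$

Here $J_1$ is the bubble and $J_2$ is the triangle with one doubled side.

Subtracted poles do not depend on the infrared regulator. We regulate by requiring the $z$ separation $T$ across one undoubled line to satisfy $|T|<1$. Then $J_1=4N_d/\epsilon$. In $J_2$, let $\zeta T$ be the separation across the doubled side. The Gaussian momentum integral gives

$$
J_2=2N_d^2\int_0^1dT\,T^{\epsilon-1}\int_{-\infty}^\infty d\zeta\,\big(|\zeta|\,m(\zeta)\big)^{-1+\epsilon/2},\qquad m(\zeta)=\frac{1+|1-\zeta|}2+\frac{|\zeta|}4 .\tag{C.2}
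$$

Up to $O(\epsilon)$, the regions $\zeta<0$ and $0<\zeta<1$ each contribute $2/\epsilon+\ln\frac43$ to the inner integral, and the region $\zeta>1$ contributes $\frac43$. Hence

$$
J_2=\tfrac12J_1^2\,[1+\kappa\epsilon+O(\epsilon^2)],\qquad\kappa=\tfrac13+\tfrac12\ln\tfrac43 .\tag{C.3}
$$

Under a change of scale, $J_1\propto\exp(\epsilon\ell)$. Differentiating the logarithms of (C.1) and expressing the results through $U=\frac12\epsilon J_1\Gamma_4$, we obtain $\gamma_u=-3U+12\kappa U^2$ and $\gamma_r=-U+2\kappa U^2$.

At $d=2$, the cube of the propagator has the transform $\frac1{24}(4\pi z)^{-2}\exp(-k^2|z|/3)$. It enters the inverse propagator with the factor $-u^2/6$. Its $k^2$ term gives

$$
\delta e=\frac{u^2}{216(4\pi)^2}\int\frac{dz}z .\tag{C.4}
$$

With $dz/z=2\,d\ell$ and $u=16\pi U$, this is $\eta=4U^2/27$. At the dipolar fixed point it gives $\nu_z/\nu_y=2-2\epsilon^2/243$, in agreement with [1,3].

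## References

1. R.D. Kamien and D.R. Nelson, *Directed Polymer Melts and Quantum Critical Phenomena*, J. Stat. Phys. **71**: 23 (1993); arXiv:cond-mat/9206006.
2. A.I. Larkin and D.E. Khmel'nitskii, Sov. Phys. JETP **29**: 1123 (1969); A. Aharony, Phys. Rev. B **8**: 3363 (1973).
3. E. Brézin and J. Zinn-Justin, Phys. Rev. B **13**: 251 (1976).
4. A. Aharony and B.I. Halperin, Phys. Rev. Lett. **35**: 1308 (1975).
5. H. van Beijeren, R. Kutner and H. Spohn, Phys. Rev. Lett. **54**: 2026 (1985); H.K. Janssen and B. Schmittmann, Z. Phys. B **63**: 517 (1986).
6. V. Kozii, J. Ruhman, L. Fu and L. Radzihovsky, Phys. Rev. B **96**: 094419 (2017); arXiv:1705.08890. For the height model without the cubic vertex, see K. Yang, Phys. Rev. Lett. **93**: 066401 (2004). For the relation between two-dimensional smectics and the KPZ equation, see L. Golubović and Z.-G. Wang, Phys. Rev. Lett. **69**: 2535 (1992).
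7. M.E. Fisher, Phys. Rev. **176**: 257 (1968); A.I. Larkin and S.A. Pikin, Sov. Phys. JETP **29**: 891 (1969).
8. R.A. Cowley, Phys. Rev. B **13**: 4877 (1976); R. Folk, H. Iro and F. Schwabl, Z. Phys. B **25**: 69 (1976).
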